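\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Open TASEP on the coexistence line: a short proof]
{A short proof of the limit fluctuations of open TASEP on the coexistence line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryc, Najnudel and Wang proved that the shock of the stationary open TASEP on
the coexistence line is asymptotically uniformly located, and that the height
function has Brownian fluctuations around the resulting random profile. We give
a short proof. An exact identity writes the stationary measure as a signed
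combination of Bernoulli shocks, each with a fixed word inserted at a uniformly
distributed position. The coefficients are absolutely summable, so the result
follows from Donsker's theorem and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process with open boundaries (open
TASEP) is a continuous-time Markov chain on $\{0,1\}^n$, where $1$ stands for a
particle and $0$ for a hole. Each neighboring pair $10$ turns into $01$ at rate
$1$, a hole at the first site is filled at rate $\alpha>0$, and a particle at
the last site is removed at rate $\beta>0$. Let
$\boldsymbol\tau_n=(\tau_{n,1},\dots,\tau_{n,n})$ follow the stationary measure
of this chain. Its height function is
\[
h_n(t):=s_{n,\floor{nt}},\quad t\in[0,1],\qquad\text{where }
s_{n,j}:=\tau_{n,1}+\dots+\tau_{n,j}.
\]

For $\alpha,\beta<1$ put $a=(1-\alpha)/\alpha$ and $b=(1-\beta)/\beta$. The
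phase diagram \cite{DDM,DEHP,SD} consists of a maximal current phase $a,b<1$,
a low density phase $a>\max(b,1)$ and a high density phase $b>\max(a,1)$. In
each of them $h_n/n$ has a deterministic limit, and the fluctuations around it
were identified in \cite{DEL,BW,WWY}. This paper concerns the
\emph{coexistence line} $a=b>1$, that is, $\alpha=\beta<1/2$. There a shock
separates a region of density $1/(1+a)=\alpha$ from a region of density
$a/(1+a)=1-\alpha$. Wang, Weso{\l}owski and Yang \cite{WWY} showed that the
finite-dimensional distributions of $h_n/n$ converge to those of the profile
whose shock is uniformly located.

Bryc, Najnudel and Wang \cite{BNW} found the fluctuations around this random
profile. They locate the shock at
\[
\tau_n^*:=\text{the smallest minimizer of } j\mapsto s_{n,j}-j/2
\text{ on }\{0,\dots,n\},
\]
and center the height function accordingly:
\[
\bar h_n(t):=\frac1{\sqrt n}\left(h_n(t)-(\floor{nt}\wedge\tau_n^*)\frac1{1+a}
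-(\floor{nt}-\tau_n^*)_+\frac a{1+a}\right),\quad t\in[0,1].
\]
Our purpose is to give a simpler proof of their result
\cite[Theorem 1.1]{BNW}. We state its two assertions as one joint convergence
in distribution.

\begin{theorem}\label{thm:main}
Let $a=b>1$ and $\sigma_a=\sqrt a/(1+a)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\left(\frac{\tau_n^*}n,\ \bar h_n\right)\Rightarrow
\Lambda:=\left(U,\ \left\{\sigma_a\left(\BB_{t\wedge U}+\BB'_{(t-U)_+}\right)
\right\}_{t\in[0,1]}\right)
\end{equation}
in $[0,1]\times D[0,1]$. Here $U$ is uniform on $(0,1)$, $\BB$ and $\BB'$ are
standard Brownian motions, and the three are independent.
\end{theorem}

We work with the Skorokhod topology on $D[0,1]$. Since the limit has continuous
paths, Skorokhod's representation theorem then gives \eqref{eq:main} for the
uniform topology as well.

The proof in \cite{BNW} starts from the two-line representation of Bryc and
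Zatitskii \cite{BZ}. It splits the difference of the two lines at its minimum
by an extension of Denisov's decomposition \cite{Den}, proves an invariance
principle for the resulting conditioned bivariate walks following Iglehart
\cite{Igl}, finds the limit law of the splitting point, and joins the pieces
using almost sure weak convergence. Schmid and Yang \cite{SY} recently proved
\eqref{eq:main} for partially asymmetric exclusion under Liggett's condition on
the rates, together with sharp total variation estimates that we do not pursue.
Their argument also rests on a two-line representation and on the decomposition
at the minimum.

The proof below has no second line, no path decomposition and no conditioned
walks. Its key step is an identity, Theorem~\ref{thm:expansion}, which
expresses the stationary measure as a linear combination of the laws of
configurations of the form
\[
\underbrace{X_1\cdots X_K}_{\text{i.i.d., density }\alpha}\ \ v\ \
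\underbrace{Y_1\cdots Y_{n-|v|-K}}_{\text{i.i.d., density }1-\alpha},
\]
where $v$ is a fixed word and $K$ is exactly uniform. For each $v$, Donsker's
theorem gives \eqref{eq:main} for such a configuration, with a limit that does
not depend on $v$. The coefficients are not all nonnegative, but they are
absolutely summable over $v$, and this is enough to pass to the limit. The only
fact about TASEP that we use is the classical recursion of \cite{DEHP} for the
stationary weights, from which the two-line representation is itself derived
in \cite{BZ}.

Several earlier ideas are related to this one. For the special rates at which
the matrix ansatz is finite dimensional, the stationary measure of partially
asymmetric exclusion is a convex combination of Bernoulli shock measures
\cite{JM,Sch}. Theorem~\ref{thm:expansion} can be read as a signed substitute
for that formula. On the infinite lattice, the exponential approach of a shock
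to its two limiting densities is described in \cite{DLS}. Summed over
configurations, our identity exhibits the double pole of the generating
function of the normalizing constants, a function that is known explicitly
\cite{BJJK}. Finally, we borrow from \cite{BNW} the device of comparing
$\tau_n^*$ with an auxiliary location at a tight distance from it.

\emph{Outline.} Section~\ref{sec:recursion} recalls the recursion, and
Section~\ref{sec:expansion} proves the identity. Section~\ref{sec:aux} treats a
single Bernoulli shock, and Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

\section{Recursive representation}\label{sec:recursion}

A \emph{word} is a finite, possibly empty, sequence of letters $0$ and $1$. We
write $|v|$ for the length of a word $v$, and $uv$ for concatenation. The
following is the matrix ansatz of Derrida, Evans, Hakim and Pasquier
\cite{DEHP}, stated without matrices as in \cite[Theorem 1]{BCEPR} and
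\cite[Section 2]{BZ}.

\begin{theorem}\label{thm:DEHP}
For all $\alpha,\beta>0$ there is a function $f=f_{\alpha,\beta}$ on words such
that $f(\emptyset)=1$ and, for all words $u,v$,
\begin{equation}\label{eq:DEHP}
\alpha f(0v)=f(v),\qquad \beta f(v1)=f(v),\qquad f(u10v)=f(u0v)+f(u1v).
\end{equation}
For every $n$, the stationary measure of the open TASEP with rates
$\alpha,\beta$ is proportional to the restriction of $f_{\alpha,\beta}$ to
$\{0,1\}^n$.
\end{theorem}

Every nonempty word begins with $0$, ends with $1$, or contains $10$, so one of
the rules \eqref{eq:DEHP} applies to it. By induction on the length, a solution
of \eqref{eq:DEHP} is therefore determined by its value at $\emptyset$, and
\begin{equation}\label{eq:bound}
f_{\alpha,\beta}(v)>0,\qquad f_{1,1}(v)\le 2^{|v|}.
\end{equation}

\section{An expansion in Bernoulli shocks}\label{sec:expansion}

From now on $\alpha=\beta\in(0,1/2)$. Set
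\[
J:=\alpha(1-\alpha)=\sigma_a^2<\tfrac14,\qquad
w(v):=J^{|v|}f_{\alpha,\alpha}(v),\qquad
Z_n:=\sum_{\eta\in\{0,1\}^n}w(\eta).
\]
Then $\PP(\boldsymbol\tau_n=\eta)=w(\eta)/Z_n$, and \eqref{eq:DEHP} becomes
\begin{equation}\label{eq:w}
w(0v)=w(v1)=(1-\alpha)w(v),\qquad w(u10v)=J\big(w(u0v)+w(u1v)\big).
\end{equation}
Let $\mu$ and $\nu$ be the Bernoulli weights of densities $\alpha$ and
$1-\alpha$. That is, $\mu(1)=\nu(0)=\alpha$ and $\mu(0)=\nu(1)=1-\alpha$, and
both are extended multiplicatively to words, with
$\mu(\emptyset)=\nu(\emptyset)=1$. Define
\[
\kappa(\emptyset):=1,\qquad \kappa(0)=\kappa(1):=-\alpha,\qquad
\kappa(1v0):=-\alpha^2(1-2\alpha)\,J^{|v|}f_{1,1}(v),
\]
and let $\kappa$ vanish on all other words.

\begin{theorem}\label{thm:expansion}
For every word $\eta$,
\begin{equation}\label{eq:expansion}
w(\eta)=\sum_{uvz=\eta}\mu(u)\,\kappa(v)\,\nu(z),
\end{equation}
where the sum is over all ways to cut $\eta$ into three possibly empty words.
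\end{theorem}

\begin{proof}
Both sides equal $1$ if $|\eta|=0$, and $1-\alpha$ if $|\eta|=1$. By induction
on the length, it suffices to show that both sides satisfy the recursion
\begin{equation}\label{eq:IE}
w(xvy)-\mu(x)w(vy)-w(xv)\nu(y)+\mu(x)w(v)\nu(y)=\kappa(xvy)
\end{equation}
for all letters $x,y$ and words $v$. For the right-hand side of
\eqref{eq:expansion} this is inclusion--exclusion: from all cuts of $xvy$,
remove those with nonempty first part and those with nonempty last part, and
add back those with both. Only the term $\kappa(xvy)$ remains.

We now check \eqref{eq:IE} for $w$ itself. If $x=0$ or $y=1$, the terms on the
left cancel in pairs by \eqref{eq:w}, and $\kappa(xvy)=0$. For $x=1$ and $y=0$
the left-hand side is
\[
g(v):=w(1v0)-\alpha w(v0)-\alpha w(1v)+\alpha^2w(v).
\]
By \eqref{eq:w}, every word $u$ satisfies
\begin{align*}
w(10u)-\alpha w(0u)&=J\big(w(1u)-\alpha w(u)\big),\\
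w(u10)-\alpha w(u1)&=J\big(w(u0)-\alpha w(u)\big).
\end{align*}
The first line, with $u=v0$ and $u=v$, gives $g(0v)=Jg(v)$. The second, with
$u=1v$ and $u=v$, gives $g(v1)=Jg(v)$. Also
$g(u10v)=J\big(g(u0v)+g(u1v)\big)$, since each of the four terms of $g$ has
this property. Thus $J^{-|v|}g(v)$ solves \eqref{eq:DEHP} with both boundary
rates equal to $1$, and so $g(v)=g(\emptyset)J^{|v|}f_{1,1}(v)$. As
\[
g(\emptyset)=2J(1-\alpha)-2J+\alpha^2=-\alpha^2(1-2\alpha),
\]
we obtain $g(v)=\kappa(1v0)$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_v|\kappa(v)|<\infty$ and
$\displaystyle\lim_{n\to\infty}\frac{Z_n}{n+1}=\sum_v\kappa(v)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound} and $4J<1$,
\[
G(\alpha):=\alpha^2\sum_vJ^{|v|}f_{1,1}(v)\le\alpha^2\sum_{m\ge0}(4J)^m<\infty,
\]
so $\kappa$ is absolutely summable. Summing \eqref{eq:expansion} over
$\eta\in\{0,1\}^n$ and using dominated convergence, we get
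\[
\frac{Z_n}{n+1}=\sum_{|v|\le n}\frac{n+1-|v|}{n+1}\,\kappa(v)
\ \longrightarrow\ \sum_v\kappa(v)=(1-2\alpha)\big(1-G(\alpha)\big).
\]
Since $Z_n>0$, this shows that $G\le1$ on the whole open interval $(0,1/2)$.
But $G$ is strictly increasing there, because $\alpha^2$ and $J$ are, while
$f_{1,1}$ is positive and does not depend on $\alpha$. Hence $G<1$ on
$(0,1/2)$.
\end{proof}

\section{An auxiliary result for Bernoulli shocks}\label{sec:aux}

For $\eta\in\{0,1\}^n$, let $\Phi_n(\eta)$ be the pair
$(\tau_n^*/n,\bar h_n)$ computed from $\eta$ in place of $\boldsymbol\tau_n$.
Let $U,X_1,X_2,\dots,Y_1,Y_2,\dots$ be independent, with $U$ uniform on
$(0,1)$, the $X_i$ Bernoulli with mean $\alpha$, and the $Y_i$ Bernoulli with
mean $1-\alpha$. Given a word $v$ of length $m\le n$, define the random word
\[
\xi_{n,v}:=X_1\cdots X_{K_n}\,v\,Y_1\cdots Y_{n-m-K_n},
\qquad K_n:=\floor{(n-m+1)U}.
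\]
Note that $K_n$ is uniform on $\{0,\dots,n-m\}$ and that $K_n/n\to U$.

\begin{lemma}\label{lem:aux}
For every fixed word $v$, we have $\Phi_n(\xi_{n,v})\Rightarrow\Lambda$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
In this proof $\tau_n^*$ and $\bar h_n$ refer to $\xi_{n,v}$. Condition on
$K_n=k$, and let $j\ge1$. Since $\tau_n^*$ is a minimizer,
\begin{align*}
\tau_n^*=k-j\quad&\text{implies}\quad X_{k-j+1}+\dots+X_k\ge j/2,\\
\tau_n^*=k+m+j\quad&\text{implies}\quad Y_1+\dots+Y_j\le j/2.
\end{align*}
Each event on the right consists of at most $2^j$ words, each of probability at
most $J^{j/2}$. Hence
$\PP(|\tau_n^*-K_n|>m+r)\le2\sum_{j>r}(4J)^{j/2}$ for all $r\ge0$, and the
sequence $\tau_n^*-K_n$ is tight.

Next, let
\[
W_n(t):=\frac1{\sqrt n}\sum_{i\le nt}(X_i-\alpha),\qquad
W_n'(t):=\frac1{\sqrt n}\sum_{i\le nt}\big(Y_i-(1-\alpha)\big),
\]
and
\[
\tilde h_n(t):=W_n\Big(t\wedge\frac{K_n}n\Big)
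+W_n'\Big(\Big(t-\frac{K_n+m}n\Big)_+\Big).
\]
The $X_i$ and $Y_i$ have variance $\sigma_a^2$. By Donsker's theorem
\cite[Theorem 14.1]{Bil} and independence,
\[
\big(W_n,\,W_n',\,K_n/n,\,(K_n+m)/n\big)\Rightarrow
(\sigma_a\BB,\,\sigma_a\BB',\,U,\,U).
\]
The map $(\phi,\psi,p,q)\mapsto\phi(\cdot\wedge p)+\psi((\cdot-q)_+)$ is
continuous at every point where $\phi$ and $\psi$ are continuous functions, so
$(K_n/n,\tilde h_n)\Rightarrow\Lambda$.

Finally, $\sqrt n\,\bar h_n(t)$ and $\sqrt n\,\tilde h_n(t)$ are both sums of
centered letters of $\xi_{n,v}$ over the sites $i\le nt$. Their summands differ
only at the $m$ sites of $v$ and at the $|\tau_n^*-K_n|$ sites between $K_n$
and $\tau_n^*$, and there by at most $1$. Therefore
\[
\sup_{t\in[0,1]}|\bar h_n(t)-\tilde h_n(t)|\le\frac{m+|\tau_n^*-K_n|}{\sqrt n}.
\]
By tightness, this bound and $(\tau_n^*-K_n)/n$ both tend to $0$ in
probability. Hence $(\tau_n^*/n,\bar h_n)\Rightarrow\Lambda$.
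\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\eta\in\{0,1\}^n$ and $|v|\le n$, the definition of $\xi_{n,v}$ gives
\[
\PP(\xi_{n,v}=\eta)=\frac1{n+1-|v|}\sum_{u,z:\ uvz=\eta}\mu(u)\nu(z).
\]
Let $F$ be bounded and continuous on $[0,1]\times D[0,1]$. Multiplying
\eqref{eq:expansion} by $F(\Phi_n(\eta))/(n+1)$ and summing over
$\eta\in\{0,1\}^n$, we obtain
\[
\frac{Z_n}{n+1}\,\EE F\big(\Phi_n(\boldsymbol\tau_n)\big)
=\sum_{|v|\le n}\frac{n+1-|v|}{n+1}\,\kappa(v)\,
\EE F\big(\Phi_n(\xi_{n,v})\big).
\]
The term indexed by $v$ is at most $|\kappa(v)|\,\|F\|_\infty$ in absolute
value, and it tends to $\kappa(v)\,\EE F(\Lambda)$ by Lemma~\ref{lem:aux}. By
Lemma~\ref{lem:sum} and dominated convergence, the right-hand side tends to
$\EE F(\Lambda)\sum_v\kappa(v)$, while $Z_n/(n+1)\to\sum_v\kappa(v)>0$. Hence
$\EE F(\Phi_n(\boldsymbol\tau_n))\to\EE F(\Lambda)$, which is \eqref{eq:main}.
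\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley,
New York, 1999.

\bibitem{BJJK}
R.~A. Blythe, W.~Janke, D.~A. Johnston and R.~Kenna, The grand-canonical
asymmetric exclusion process and the one-transit walk, \emph{J. Stat. Mech.}
(2004), P06001.

\bibitem{BCEPR}
R.~Brak, S.~Corteel, J.~Essam, R.~Parviainen and A.~Rechnitzer, A combinatorial
derivation of the PASEP stationary state, \emph{Electron. J. Combin.}
\textbf{13} (2006), R108.

\bibitem{BNW}
W.~Bryc, J.~Najnudel and Y.~Wang, Limit fluctuations of stationary measure of
totally asymmetric simple exclusion process with open boundaries on the
coexistence line, arXiv:2407.20835.

\bibitem{BW}
W.~Bryc and Y.~Wang, Limit fluctuations for density of asymmetric simple
exclusion processes with open boundaries, \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} \textbf{55} (2019), 2169--2194.

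\bibitem{BZ}
W.~Bryc and P.~Zatitskii, A two-line representation of stationary measure for
open TASEP, \emph{Electron. J. Probab.} \textbf{29} (2024), no.~199, 1--24.

\bibitem{Den}
I.~V. Denisov, A random walk and a Wiener process near a maximum,
\emph{Theory Probab. Appl.} \textbf{28} (1984), 821--824.

\bibitem{DDM}
B.~Derrida, E.~Domany and D.~Mukamel, An exact solution of a one-dimensional
asymmetric exclusion model with open boundaries, \emph{J. Stat. Phys.}
\textbf{69} (1992), 667--687.

\bibitem{DEL}
B.~Derrida, C.~Enaud and J.~L. Lebowitz, The asymmetric exclusion process and
Brownian excursions, \emph{J. Stat. Phys.} \textbf{115} (2004), 365--382.

\bibitem{DEHP}
B.~Derrida, M.~R. Evans, V.~Hakim and V.~Pasquier, Exact solution of a 1D
asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A}
\textbf{26} (1993), 1493--1517.

\bibitem{DLS}
B.~Derrida, J.~L. Lebowitz and E.~R. Speer, Shock profiles for the asymmetric
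simple exclusion process in one dimension, \emph{J. Stat. Phys.} \textbf{89}
(1997), 135--167.

\bibitem{Igl}
D.~L. Iglehart, Functional central limit theorems for random walks conditioned
to stay positive, \emph{Ann. Probab.} \textbf{2} (1974), 608--619.

\bibitem{JM}
F.~H. Jafarpour and S.~R. Masharian, Matrix product steady states as
superposition of product shock measures in 1D driven systems,
\emph{J. Stat. Mech.} (2007), P10013.

\bibitem{SY}
D.~Schmid and Z.~Yang, Sharp approximations for the stationary measures of the
open ASEP II: The coexistence line, arXiv:2610.37636.

\bibitem{Sch}
G.~M. Sch\"utz, A reverse duality for the ASEP with open boundaries,
arXiv:2211.02844.

\bibitem{SD}
G.~Sch\"utz and E.~Domany, Phase transitions in an exactly soluble
one-dimensional exclusion process, \emph{J. Stat. Phys.} \textbf{72} (1993),
277--296.

\bibitem{WWY}
Y.~Wang, J.~Weso{\l}owski and Z.~Yang, Askey--Wilson signed measures and open
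ASEP in the shock region, arXiv:2307.06574.

\end{thebibliography}

\end{document}
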